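# Optimal and Local Link Attacks on Poisson and Power-Law Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The robustness of a random network is usually measured against a few chosen strategies. In this way Magnien, Latapy and Guillaume observed that Poisson and power-law networks are about equally robust once removed links are counted, and they bounded the threshold of an almost-random link attack. Here we optimize over all strategies.

The smallest fraction $m_c$ of links whose removal destroys the giant component is known. We determine sharply how it is approached, in two respects. First, reducing every component to a fraction $\gamma$ of the nodes costs $m_c-(2\sigma/z+o(1))/\ln(1/\gamma)$ as $\gamma\to0$, where $z$ is the average degree and $\sigma>0$ is an entropy given by a recursion on trees. The optimal transition is therefore continuous and of infinite order. Second, the best attack that sees only up to distance $r$ around each link costs $m_c+\mu^{(2+o(1))r}$, for an explicit $\mu<1$ governed by low-degree nodes.

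Both results cover Poisson networks and power-law networks of exponent $\alpha>2$, including those of infinite variance. No mean-field approximation is used.

## Introduction.

Since [1], much work has asked how many removals it takes to destroy the giant component of a network. Magnien, Latapy and Guillaume [15] gave a unified mean-field treatment of random failures and of classical attacks, which remove nodes by decreasing degree. Rigorous versions of these thresholds can be found in [11, 12].

Counting removed links rather than nodes, [15] reaches two conclusions: Poisson and power-law networks are about equally robust, and low-degree nodes matter more than hubs. The evidence comes from particular strategies. One is an almost-random link attack, whose threshold is shown to be at most $(1-p_1/z)^2$, where $p_1$ is the fraction of nodes of degree 1. In the experiments, a network counts as broken when its largest component holds less than 5% of the nodes.

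The best possible link attack is understood to first order. One must remove essentially as many links as are needed to obtain a forest, which gives an explicit threshold $m_c$ [4, 7]; see [6, 13] for nodes. This leaves two questions.

**How does the cost depend on the size $\gamma N$ allowed for components?** The counting argument of Janson and Thomason [13] shows, for Poisson and regular networks, that allowing this size saves at most a fraction $O(1/\ln(1/\gamma))$ of removals. They leave the link version at fixed $\gamma$ as an open problem. Cirigliano et al. [7] recently studied adaptive link attacks with threshold $m_c$, and found numerically that the giant component disappears discontinuously under them.

We prove that the optimal cost is
$$m_c-\frac{2\sigma/z+o(1)}{\ln(1/\gamma)}\qquad(\gamma\to0),$$
with matching constants in the two bounds (Theorem 2.1). So the best giant component for a given budget does not jump at $m_c$. It vanishes faster than any power of the distance to $m_c$.

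**How much of the network must the attacker see?** The strategies of [15] look only at the endpoints of a link, whereas those of [7] are global. Local rules can approach $m_c$, for instance by approximating minimal spanning forests [14], but we know of no earlier sharp rate. For nodes, finding the best local rule is posed as a problem in [11]. We prove that the best link attack of radius $r$ costs
$$m_c+\mu^{(2+o(1))r}\qquad(r\to\infty)$$
(Theorem 3.1). The almost-random attack of [15] is a rule of radius 1.

Section 1 sets up the model and defines $\sigma$. Sections 2 and 3 prove the two theorems and apply them to Poisson and power-law networks. Section 4 discusses their scope.

## 1 Preliminaries.

### 1.1 Random networks.

The network $\mathcal G$ has $N$ nodes with prescribed degrees, and its $M$ links come from a uniform pairing of the stubs. As $N\to\infty$, the fraction of nodes of degree $k$ tends to $p_k$, and $2M/N\to z=\sum_k kp_k$. In particular the maximal degree $d_{\max}$ is $o(N)$. Throughout we assume
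$$\sum_k k(k-2)p_k>0\qquad\text{and}\qquad\sum_{k\ge1} p_k\,k\ln k<\infty .$$
The first sum may be infinite. We write *whp* for "with probability tending to 1 as $N\to\infty$". All other parameters stay fixed in this limit.

Let $G_0(x)=\sum_k p_kx^k$ and $G_1=G_0'/z$. Let $T_1$ be the Galton–Watson tree with offspring generating function $G_1$. Its extinction probability $\xi<1$ is the smallest fixed point of $G_1$ in $[0,1]$. We set
$$\mu=G_1'(\xi)<1 .$$
Let $T$ be the tree whose root has $k$ children with probability $p_k$, each child carrying an independent copy of $T_1$.

We write $\mathcal G^\Delta$ for $\mathcal G$ without the links that touch a node of degree greater than $\Delta$. At most $(\tau_\Delta+o(1))N$ links are lost, where $\tau_\Delta=\sum_{k>\Delta}kp_k$.

The *ball of radius $r$* around a link is the subgraph induced by the nodes within distance $r$ of one of its endpoints.

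### 1.2 Classical tools.

We use four known facts.

* **(T1) Local convergence** [10, Chapter 4]. The empirical distribution of balls around nodes converges in probability to that of $T$. Around links, the limit is two independent copies of $T_1$ joined by a link. The same holds with independent labels, and the limit obeys the mass-transport principle [2]. Hence, for fixed $\ell$, all but $o(N)$ links have a tree as ball of radius $\ell$, and every family of disjoint cycles has size $o(N)$.
* **(T2) Concentration** [18, Theorem 2.19], [3, Theorem 6.2]. A function of the pairing that changes by $O(1)$ when two links are switched is whp within $o(N)$ of its mean. So is a function of $O(N)$ independent variables that changes by $O(1)$ with each of them.
* **(T3) Transportation inequality** [3, Lemma 4.18 and the proof of Theorem 6.2]. Let $X$ be a function of $n$ variables that changes by at most 1 with each. If $\mathbb Q$ is a product law and $\mathbb P$ is any law, then $\mathbb E_{\mathbb P}X\le\mathbb E_{\mathbb Q}X+\sqrt{nD(\mathbb P\|\mathbb Q)/2}$, where $D$ is relative entropy.
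* **(T4) Ends** [2, Theorem 6.2]. An infinite unimodular random graph of expected degree 2 is almost surely a tree with at most two ends.

### 1.3 Cycles and thresholds.

Let $c(H)$ be the number of components of a graph $H$. Its number of independent cycles is $b(H)=|E(H)|-|V(H)|+c(H)$. An attack that leaves the spanning subgraph $K$ removes exactly
$$b(\mathcal G)-b(K)+c(K)-c(\mathcal G)\tag{1}$$
links. By (T1), $c(\mathcal G)/N\to\mathbb E[1/|T|]=G_0(\xi)-z\xi^2/2$. Therefore $b(\mathcal G)/N\to\beta=zm_c/2$, where
$$m_c=1-\xi^2-\frac2z\bigl(1-G_0(\xi)\bigr).$$

### 1.4 The entropy of paths.

A *path system* is a set $\omega$ of links in which every node has degree at most 2. Its *ends* are its nodes of degree 1. For $\varepsilon,u\in(0,1]$, give $\omega$ the weight $u^{|\omega|}\varepsilon^{\#\text{ends}}$. Let $Z_\varepsilon(H,u)$ be the total weight of the path systems of $H$, and put $Z_\varepsilon(H)=Z_\varepsilon(H,1)$. For a link $e$, define $\chi_e$ by
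$$Z_\varepsilon(H,u)=(1+u\chi_e)\,Z_\varepsilon(H-e,u).$$
Deleting $e$ from a path system shows that $\chi_e\le\varepsilon^{-2}$.

Set
$$\Psi(x_1,\dots,x_j)=\frac{\varepsilon+s_1}{1+\varepsilon s_1+s_2},\qquad s_1=\sum_i x_i,\quad s_2=\sum_{i<i'}x_ix_{i'}.$$
For $\varepsilon=0$, this is the recursion used heuristically by Marinari and Semerjian [16] to count long cycles. We obtain the limit of $Z_\varepsilon$ by the usual route of correlation decay followed by integration, as in [8].

**Lemma 1.1.** *Fix $\Delta$ and $\varepsilon$. There are numbers $\theta_\ell\to0$ such that the following holds for all $u$. Let $H$ have maximal degree at most $\Delta$, and let the ball of radius $\ell$ around $e=ab$ be a tree. Put $y_v=\varepsilon$ at depth $\ell$. At smaller depths put*
$$y_v=\Psi(uy_{v_1},\dots,uy_{v_j}),\tag{2}$$
*where the $v_i$ are the children of $v$. Then $y_a,y_b\in[0,1]$ and $|\chi_e-y_ay_b|\le\theta_\ell$. On an infinite tree of maximal degree at most $\Delta$, $y_a$ converges as $\ell\to\infty$.*

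*Proof.* The denominator of $\Psi$ minus its numerator is affine in each variable. At a point of $\{0,1\}^j$ with $i$ ones it equals $(i-1)(i-2)/2+\varepsilon(i-1)\ge0$. So $\Psi$ maps $[0,1]^j$ into $[0,1]$.

Fix the part of $\omega$ outside the ball. The corresponding conditional value of $\chi_e$ is $y_ay_b$, computed by (2) from boundary values in $\{\varepsilon,1/\varepsilon,0\}$. The true $\chi_e$ is a weighted average of these conditional values. It thus suffices to show that (2) forgets boundary values in $[0,1/\varepsilon]$. After one step, all values lie in $[c,1/\varepsilon]$ for some $c=c(\varepsilon,\Delta)>0$.

Put $n=\varepsilon+s_1$ and $d=1+\varepsilon s_1+s_2$. Then
$$\frac{\partial\ln\Psi}{\partial\ln x_i}=\frac{x_i}{n}-\frac{x_i(n-x_i)}{d}.$$
Let $A$ be the sum of the $x_i$ for which this is nonnegative. Let $B$ be the sum of the others, and $E\le B^2$ the sum of their pairwise products. Summing the derivatives with their signs gives
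$$1-\sum_i\Bigl|\frac{\partial\ln\Psi}{\partial\ln x_i}\Bigr|\ge\frac{\varepsilon+2B}{n}-\frac{\varepsilon B+2E}{d}.$$
Since $n=\varepsilon+A+B$ and $d\ge1+\varepsilon B+AB+E$, we have
$$(\varepsilon+2B)d-(\varepsilon B+2E)n\ge\varepsilon+2B+(\varepsilon+2A)(B^2-E)\ge\varepsilon .$$
The sum of the absolute derivatives is therefore at most $1-\varepsilon/(nd)$, and $nd$ is bounded in terms of $\varepsilon$ and $\Delta$. So (2) is a uniform contraction in logarithmic coordinates. ∎

Let $Y$ be the limiting value of (2) at the root of $T_1$, with the convention that $y_v=0$ whenever $v$ has at least $\Delta$ children. Let $Y'$ be an independent copy. Define
$$\Phi(\varepsilon,\Delta)=\frac z2\int_0^1\mathbb E\Bigl[\frac{YY'}{1+uYY'}\Bigr]du,\qquad\Phi(\varepsilon)=\lim_{\Delta\to\infty}\Phi(\varepsilon,\Delta),\qquad\sigma=\lim_{\varepsilon\to0}\Phi(\varepsilon).$$

**Proposition 1.2.** *These limits exist, and the following hold.*

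1. *In probability, $\frac1N\ln Z_\varepsilon(\mathcal G^\Delta)\to\Phi(\varepsilon,\Delta)$ and $\frac1N\ln Z_\varepsilon(\mathcal G)\to\Phi(\varepsilon)$.*
2. *Whp, deleting any $j$ links from $\mathcal G^\Delta$ lowers $\ln Z_\varepsilon$ by at most $j\ln2+o(N)$.*
3. *$\Phi(\varepsilon,\Delta)\ge\sigma-\tau_\Delta$ for all $\varepsilon$, and $0<\sigma\le\beta\ln2$.*

*Proof.* We have $\partial_u\ln Z_\varepsilon=\sum_e\chi_e/(1+u\chi_e)$, and $Z_\varepsilon=1$ at $u=0$. Lemma 1.1, (T1) and bounded convergence give the limit for $\mathcal G^\Delta$. Hence $\Phi(\varepsilon,\Delta)$ is nondecreasing in both arguments.

For item 2, delete the links one at a time. Each has $\chi_e\le1+\theta_\ell$, except for $o(N)$ links that have $\chi_e\le\varepsilon^{-2}$. Then let $\ell\to\infty$.

Item 2 gives $\Phi(\varepsilon,\Delta')-\Phi(\varepsilon,\Delta)\le\tau_\Delta\ln2$ for $\Delta'>\Delta$. So the limits exist and $\Phi(\varepsilon,\Delta)\ge\sigma-\tau_\Delta$. The bound $\chi_e\le\varepsilon^{-2}$ lets us pass from $\mathcal G^\Delta$ to $\mathcal G$ in item 1.

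In a forest, a path system is determined by its ends, so $Z_\varepsilon\le(1+\varepsilon)^N$. Deleting at most $b(\mathcal G)$ links turns $\mathcal G^\Delta$ into a forest. Thus item 2 gives $\sigma\le\beta\ln2$.

For positivity, choose $\Delta$ with
$$\nu=\frac1z\sum_{k\le\Delta}k(k-1)p_k>1.\tag{3}$$
On $[0,1]^j$ with $j<\Delta$ we have $\Psi\ge(1-\varepsilon\Delta)s_1-\Delta s_2$. Taking expectations in (2), the number $a=\mathbb EY>0$ satisfies $a\ge(1-\varepsilon\Delta)u\nu a-\Delta^3a^2$. So $a$ is bounded below, uniformly for small $\varepsilon$ and for $u$ near 1. The integrand defining $\Phi$ is at least $a^2/2$, and hence $\sigma>0$. ∎

## 2 Optimal link attacks.

Let $m(\gamma)$ be the smallest fraction of links whose removal leaves no component with more than $\gamma N$ nodes. The experiments of [15] use the level $\gamma=0.05$.

### 2.1 General results.

**Theorem 2.1.** *For every $\eta>0$ there is $\gamma_0>0$ such that, for each $\gamma<\gamma_0$, whp*
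$$\Bigl|\,m(\gamma)-m_c+\frac{2\sigma}{z\ln(1/\gamma)}\Bigr|\le\frac{\eta}{\ln(1/\gamma)}.$$

By (1), an attacker saves one link for each independent cycle left in place. Closing a cycle inside a component of size $\gamma N$ is an event of probability about $\gamma$. Each such cycle therefore uses up $\ln(1/\gamma)$ of the entropy $\sigma N$ available for choosing paths. We first show that no more can be spent, and then that all of it can.

#### No attack does better

**Proposition 2.2.** *Let $\eta>0$ and let $\gamma$ be small enough. Whp, every subgraph $H$ of $\mathcal G$ whose components have at most $\gamma N$ nodes satisfies $b(H)\le(\sigma+\eta)N/\ln(1/\gamma)$.*

*Proof.* Put $\Lambda=\ln(1/\gamma)$ and $n=\lceil(\sigma+\eta/2)N/\Lambda\rceil$. Fix $\varepsilon,\delta>0$ with $\Phi(\varepsilon)+2\delta<(1-\delta)(\sigma+\eta/2)$. The moment assumption gives $\tau_{\gamma^{-\delta}}=o(1/\Lambda)$ as $\gamma\to0$.

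Suppose the claim fails. Deleting links and nodes, we obtain such an $H$ with $b(H)=n$, with minimal degree at least 2, and whose nodes all have degree at most $\gamma^{-\delta}$ in $\mathcal G$. Since $\sum_v(\deg_Hv-2)\le2n$, at most $6n$ links of $H$ touch a node of degree 3 or more in $H$.

Let $F$ be a spanning forest of $H$, and let $A$ be the set of the $2n$ stubs of the other links of $H$. Then $F$ consists of a path system with at most $14n$ ends and at most $6n$ further links. Each tree of $F$ carries at most $\gamma^{1-\delta}N$ stubs of $A$, and $A$ is paired within the trees of $F$.

We take a union bound on the event $Z_\varepsilon(\mathcal G)\le e^{(\Phi(\varepsilon)+\delta)N}$, which holds whp. Fix $A$, condition on its stubs being paired among themselves, and reveal all other links. The revealed graph is a subgraph of $\mathcal G$. If the event is still possible, the revealed graph therefore contains at most
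$$e^{(\Phi(\varepsilon)+\delta)N}\,\varepsilon^{-14n}\sum_{i\le6n}\binom Mi$$
candidates for $F$. For each candidate, the uniform pairing of $A$ stays within its trees with probability at most
$$\frac{(\gamma^{1-\delta}N)^n}{(2n-1)!!}\le\Bigl(\frac{eN}{n}\Bigr)^ne^{-(1-\delta)\Lambda n}.$$
There are $\binom{2M}{2n}$ choices of $A$. The total probability is thus at most
$$\exp\Bigl(N\bigl[\Phi(\varepsilon)+\delta-(1-\delta)(\sigma+\eta/2)+O(\ln\Lambda/\Lambda)\bigr]\Bigr),$$
which tends to 0 when $\gamma$ is small. ∎

#### Setting links aside

For the construction, fix $0<\eta<\min(\sigma/4,1/2)$. We first reserve a few random links whose positions are independent of the paths to be chosen.

**Lemma 2.3.** *There are constants $\Delta\ge3$ and $a>0$ for which one can derive from $\mathcal G$ a multigraph $B$ of maximal degree at most $\Delta$, and disjoint pairs of links of $B$ called* bridges, *with these properties.*

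1. *$\mathcal G^\Delta$ contains a subdivision of $B$. The two links of a bridge each carry exactly one subdivision node, and these two nodes are adjacent in $\mathcal G^\Delta$.*
2. *Given $B$ and their number, the bridges are uniformly distributed.*
3. *Whp there are at least $aN$ bridges. For fixed $\ell$ and $\varepsilon$, whp all but $o(N)$ balls of radius $\ell$ in $B$ are trees, and $Z_\varepsilon(B)\ge e^{(\sigma-\eta)N}$.*

*Proof.* Choose $j\ge3$ with $p_j>0$, a large $\Delta\ge j$ and a small $\delta>0$. Fix a set $U$ of $\lfloor\delta N\rfloor$ nodes of degree $j$. Call a stub *early* if its node has degree above $\Delta$, or if it belongs to a node of $U$ and is not one of that node's first two stubs. Reveal the partners of all early stubs.

Let $W$ consist of the nodes of $U$ whose first two stubs are still unrevealed and whose third stub is paired with the third stub of a node of $U$. The unrevealed stubs are paired uniformly, and in the graph they form the nodes of $W$ have degree 2. Let $B$ be this graph with the nodes of $W$ suppressed. Cycles contained in $W$ are discarded.

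A bridge is a pair of links of $B$, each carrying exactly one node of $W$, such that these two nodes are joined by their third stubs. Item 1 is then clear. Given $B$ and the revealed links, the placement of $W$ is invariant under permutations of the links of $B$. This gives item 2.

The expected number of links joining two third stubs of $U$ is $(\delta^2/2z+o(1))N$. Such a link yields a bridge unless one of the first two stubs of one of its endpoints is paired with an early stub or with a stub of $U$. This has probability $O(\tau_\Delta+\delta)<1/2$. By (T2), there are whp at least $\delta^2N/(6z)$ bridges.

The graph $B$ is a uniform pairing of $\Theta(N)$ stubs with bounded degrees, so its expected number of short cycles is bounded. Finally, it contains all but $(\tau_\Delta+j\delta+o(1))N$ links of $\mathcal G^\Delta$. Proposition 1.2 gives $\ln Z_\varepsilon(B)\ge(\sigma-2\tau_\Delta-j\delta-o(1))N$. ∎

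Now let $q$ be a large integer, the number of colours. Put
$$R=\lfloor(\ln q)^{1/3}\rfloor,\qquad L=\lceil\ln^2q\rceil,\qquad s=RL .$$

**Lemma 2.4.** *Whp one can find the following, as a function of $B$ alone.*

1. *Node-disjoint paths of $s$ links, called* seeds, *whose number is a multiple of $q$. They contain at most half of the links of $B$, and at least $a'N$ of them, where $a'>0$ does not depend on $q$.*
2. *Nodes $x_1,\dots,x_n$ and a family $\mathcal F$ of at least $e^{(\sigma-3\eta)N}$ tuples $(P_1,\dots,P_n)$. In each tuple, $P_i$ is a path of $s$ links starting at $x_i$, and the paths are node-disjoint from one another and from the seeds.*

*Proof.* Take $\varepsilon$ so small that $2^M\varepsilon^{N/s^2}\le1$. Path systems with more than $N/s^2$ ends then contribute at most 1 to $Z_\varepsilon(B)$. So at least $e^{(\sigma-\eta)N}-1$ systems have at most $N/s^2$ ends. As disjoint cycles are $o(N)$ in number, each of these systems has at most $N/s^2$ components.

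Cut each system into node-disjoint directed paths of exactly $s$ links, discarding at most $3N/s$ links. There are $e^{O(N\ln s/s)}$ possibilities for the discarded links and the starting nodes. Hence at least $e^{(\sigma-2\eta)N}$ distinct tuples share the same starting nodes. If there are $n'$ such nodes, then $\Delta^{n's}\ge e^{(\sigma-2\eta)N}$ and $n's\le N$.

Let $n_0$ be the largest multiple of $q$ not exceeding $\eta n'/\ln\Delta$. The first $n_0$ paths take at most $\Delta^{n_0s}\le e^{\eta N}$ values. Take their most frequent value as the seeds, and let $\mathcal F$ consist of its completions. ∎

Give each of the $q$ colours to the same number of seeds. If a bridge pairs a seed link with a non-seed link, call the latter a *port* and give it the colour of that seed.

An *ear* is a path of $B$ with between 2 and $L$ links, whose interior nodes avoid the seeds, and whose first and last links are ports of the same colour. Ears are *disjoint* if they share no link and no interior node. Let $X$ be the largest number of disjoint ears.

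By Lemmas 2.3 and 2.4, there is $\rho>0$, independent of $q$, such that whp each colour has at least $2\rho M/q$ ports. Given these numbers, the ports are placed uniformly. So they can be coupled to contain, whp, the ports of the following *independent model*: each non-seed link is a port with probability $\rho$ and gets a uniform colour, all independently. It is enough to bound $X$ in this model.

#### Turning entropy into cycles

The next lemma is the core of the proof. We plant many ears and show that planting barely changes the law of the colours. The reweighted sampler below is inspired by the likelihood encoder of information theory [17].

**Lemma 2.5.** *If $q$ is large enough, then in the independent model, whp,*
$$X\ge\Bigl(\frac{\sigma-3\eta}{1+\eta}-\eta\Bigr)\frac{N}{\ln q}.$$

*Proof.* Draw $w$ uniformly from $\mathcal F$, independently of the ports. Read $P_1,P_2,\dots$ in order, in *blocks* of $R$ links. The *information* $I$ of a block is minus the logarithm of its conditional probability given the earlier blocks. For every $w$, these add up to $\ln|\mathcal F|$.

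Call a block *good* if it contains a port and has $I\le R^2$. Put $J=I$ for good blocks and $J=0$ for the others. A block takes at most $\Delta^R$ values given the past, and the ports are independent of $w$. Hence
$$\mathbb E\sum J\ge\bigl(1-(1-\rho)^R\bigr)\ln|\mathcal F|-N\Delta^RR^2e^{-R^2}\ge(\sigma-3\eta-o_q(1))N,\tag{4}$$
where $o_q(1)\to0$ as $q\to\infty$.

*Cutting into pieces.* Put $\lambda=(1+\eta)\ln q$. When no piece is open, the next good block opens one; let $e$ be its first port. The piece closes at the first later block at which the sum of $J$ over the blocks after the opening one reaches $\lambda+R^2$. This closing block is good; let $e'$ be its first port. A piece still open at the end of a path is abandoned.

A closed piece is *retained* if its blocks have at most $L$ links in total and the ball of radius $L$ around $e$ is a tree.

Each piece has total $J$ at most $\lambda+3R^2$, and $J=0$ outside pieces. At most $n\le N/L$ pieces are abandoned, at most $N/L$ are too long, and $o(N)$ fail the tree condition. By (4), the number $n_*$ of retained pieces satisfies
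$$\mathbb E\,n_*\ge\Bigl(\frac{\sigma-3\eta}{1+\eta}-o_q(1)\Bigr)\frac N{\ln q}.\tag{5}$$

From now on, fix the positions of the ports. Condition on $w$ up to the opening block of a piece. We claim that, for every link $g$,
$$\Pr(\text{the piece is retained and }e'=g)\le e^{-\lambda}.\tag{6}$$
Indeed, in a tree $g$ determines the path from $e$ to $g$, and so determines all blocks strictly between the opening and closing ones. If the event is possible, these blocks have total information at least $\lambda$. Their conditional probability is thus at most $e^{-\lambda}$.

*Planting.* Let $\mathbb Q$ be the uniform law of the colouring $\kappa$ of the ports. For the $i$-th piece, put $\psi_i=q\,\mathbf 1[\kappa(e_i)=\kappa(e_i')]$ if it is retained, and $\psi_i=1$ otherwise. The pairs $\{e_i,e_i'\}$ are disjoint, so
$$\mathbb P(w,\kappa)=\frac{\mathbb Q(\kappa)}{|\mathcal F|}\prod_i\psi_i$$
is a probability law under which $w$ is uniform. Under $\mathbb P$, the retained pieces give disjoint ears, so $X\ge n_*$.

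We compare $\mathbb P$ with a law under which $\kappa$ has distribution $\mathbb Q$. Draw $\kappa$ from $\mathbb Q$, then generate $w$ block by block with its original conditional probabilities, with one change. When the $i$-th piece opens, draw the whole rest of that piece from its conditional law reweighted by $\psi_i/V_i$. Here $V_i$ is the normalizing constant, a function of $\kappa$ and of the past of $w$. If $V_i=0$, do not reweight. Set $V_i=1$ if there is no $i$-th piece.

Call this law $\mathbb A$. On the support of $\mathbb P$ we have $\mathbb P/\mathbb A=\prod_iV_i$. Relative entropy decreases on passing to marginals, so the law $\mathbb P_\kappa$ of $\kappa$ under $\mathbb P$ satisfies
$$D(\mathbb P_\kappa\|\mathbb Q)\le\sum_{i\le N}\mathbb E_{\mathbb P}\ln V_i\le\sum_{i\le N}\mathbb E_{\mathbb P}(V_i-1).$$

Condition on $w$ under $\mathbb P$. The quantity $V_i$ is the average of $\psi_i$ over alternative continuations of the piece opened at $e_i$. An alternative that is not retained contributes 1. Suppose an alternative is retained and ends at $g$. Unless $\{e_i,g\}$ is a planted pair, $\kappa(e_i)$ and $\kappa(g)$ are independent and uniform, so the expected contribution is again 1. At most one $g$ forms a planted pair with $e_i$, and it contributes $q$.

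By (6), $\mathbb E_{\mathbb P}[V_i\mid w]\le1+qe^{-\lambda}=1+q^{-\eta}$. Therefore
$$D(\mathbb P_\kappa\|\mathbb Q)\le Nq^{-\eta}.$$

Changing the state of one link changes $X$ by at most 1. By (T3),
$$\mathbb E_{\mathbb Q}X\ge\mathbb E\,n_*-\sqrt{MNq^{-\eta}/2}.$$
The last term is $o_q(1)N/\ln q$. Average over the positions of the ports, then apply (5) and (T2). ∎

#### Completing the attack

**Lemma 2.6.** *Let $H$ be a subgraph of $\mathcal G$ whose components have at most $S$ nodes, all of degree at most $\Delta$ in $\mathcal G$. One can remove at most $b(\mathcal G)-b(H)+N/L$ links so that every component has at most $\max\{(1+L\Delta)S,\ 1+Ld_{\max}\}$ nodes.*

*Proof.* Add the missing nodes to $H$. Then add links between different components until the components are those of $\mathcal G$. Exactly $b(\mathcal G)-b(H)$ links remain unused, and we remove them.

Contracting the components of $H$ gives a forest. Root its trees and work upwards from the leaves. Cut above a vertex whenever its remaining subtree represents at least $L$ nodes. This makes at most $N/L$ cuts. Each final piece consists of a top vertex and, for each stub of that vertex, at most one subtree of fewer than $L$ nodes. ∎

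*Proof of Theorem 2.1.* The lower bound on $m(\gamma)$ follows from (1) and Proposition 2.2.

For the upper bound, take $q=\lceil\gamma^{-1}\ln^7(1/\gamma)\rceil$ and $X$ disjoint ears. Form a subgraph of $\mathcal G^\Delta$ from the subdivided seeds and ears. Each ear runs between the subdivision nodes of its two ports, and is attached to seeds by its two bridges. In the count of links minus nodes, each seed contributes $-1$ and each ear contributes $+1$.

Now delete every subdivided link that carries more than $L$ subdivision nodes. There are at most $N/L$ of these, and at most $N/L$ seeds. The resulting graph $H$ therefore has $b(H)\ge X-2N/L$.

Every component of $H$ has a single colour. A colour has at most $M/q$ seed links, and so at most $M/q$ ears. Hence components have $O(L^2N/q)$ nodes.

Lemma 2.6 leaves components of size $O(L^3N/q)+o(N)$, which is at most $\gamma N$ for small $\gamma$. It removes at most $b(\mathcal G)-X+3N/L$ links. Since $\ln q\sim\ln(1/\gamma)$ and $\eta$ is arbitrary, Lemma 2.5 finishes the proof. ∎

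Inverting Theorem 2.1 gives the shape of the optimal curve near its threshold.

**Corollary 2.7.** *Let $S(m)N$ be the smallest size of the largest component achievable by removing at most a fraction $m$ of the links. For every $\eta>0$ and every $m<m_c$ close enough to $m_c$, whp*
$$\exp\Bigl(-\frac{2\sigma/z+\eta}{m_c-m}\Bigr)\le S(m)\le\exp\Bigl(-\frac{2\sigma/z-\eta}{m_c-m}\Bigr).$$

This does not conflict with the jumps reported in [7]. Those concern particular removal sequences, whereas $S(m)$ is optimized separately for each budget.

### 2.2 The cases of Poisson and power-law networks.

Our moment assumption holds for Poisson distributions, and for discrete and continuous power laws with $\alpha>2$. Substituting the generating functions gives the following, where $\mathrm{Li}_\alpha(x)=\sum_{k\ge1}k^{-\alpha}x^k$.

**Corollary 2.8.** *For Poisson networks with $z>1$, Theorem 2.1 holds with*
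$$m_c=1-\xi^2-\frac{2(1-\xi)}z,\qquad\text{where }\xi\in(0,1)\text{ solves }\xi=e^{-z(1-\xi)}.$$

**Corollary 2.9.** *For discrete power-law networks, $p_k=k^{-\alpha}/\zeta(\alpha)$, with $\alpha>2$ and a giant component (that is, $\alpha$ below about $3.48$), Theorem 2.1 holds with*
$$m_c=1-\xi^2-\frac{2\bigl(\zeta(\alpha)-\mathrm{Li}_\alpha(\xi)\bigr)}{\zeta(\alpha-1)},\qquad\text{where }\xi\in(0,1)\text{ solves }\mathrm{Li}_{\alpha-1}(\xi)=\zeta(\alpha-1)\,\xi^2.$$

For $\alpha=2.5$ the formula gives $m_c\approx0.15$. The Poisson network with the same average degree, $z\approx1.95$, also has $m_c\approx0.15$. For this power law, the fractions of links measured in [15] are $0.84$ for random failures, $0.42$ for classical attacks and $0.35$ for almost-random attacks.

## 3 Local link attacks.

Give all nodes and links independent uniform labels. An *$r$-local attack* decides whether to remove each link by applying a fixed measurable rule to the labelled ball of radius $r$ around it. The rule may depend on $(p_k)$. Random failures are 0-local. Classical attacks, seen from the links, and almost-random link attacks are 1-local.

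The *cost* of an attack is the limiting fraction of links it removes, which exists by (T1). The attack *breaks* the network if whp all remaining components have $o(N)$ nodes. Let $m_r$ be the infimum of the costs of the $r$-local attacks that break the network.

### 3.1 General results.

**Theorem 3.1.** *Assume $p_1>0$, so that $0<\mu<1$. Then*
$$m_r=m_c+\mu^{(2+o(1))r}\qquad\text{as }r\to\infty.$$

The obstruction is a link that sees only a long thin path on both sides. Such a view has probability about $\mu^{2r}$, and it does not reveal whether the link lies on a cycle.

A local attack can also be run on the tree $T$. We call the components it leaves there *clusters*, and write $C$ for the cluster of the root.

**Lemma 3.2.** *Suppose an $r$-local attack leaves a subgraph $K$ with $b(K)=o(N)$ whp. If each link is also removed independently with any probability $\varepsilon>0$, then all clusters become finite almost surely. An attack whose clusters are almost surely finite breaks the network, and its cost is*
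$$m_c+\frac2z\,\mathbb E\Bigl[\frac1{|C|}-\frac1{|T|}\Bigr].$$

*Proof.* By (T1), $b(K)/N$ tends to $\mathbb E[\deg_C(\text{root})/2-1+1/|C|]$. Finite clusters contribute 0, by mass transport. So if $b(K)=o(N)$, infinite clusters have expected degree 2, and by (T4) at most two ends. At most two infinite rays then start from any node, and random removals cut both. The last assertion follows from (T1) and (1). ∎

#### An almost optimal local attack

The attack groups nodes into large cells and lets each cell keep one outgoing link. Contracting clusters and then orienting links at random is a device from distributed algorithms for sinkless orientation [5, 9].

**Proposition 3.3.** *If $p_1>0$, then $m_r\le m_c+\mu^{(2-o(1))r}$.*

*Proof.* Fix $\Delta\ge3$ satisfying (3), and call nodes of degree at most $\Delta$ *light*. Light nodes form a supercritical branching process with bounded offspring. By the second moment method, there is $h=O(\ln r)$ such that, with probability bounded away from 0, the root of $T_1$ has at least $r^2$ descendants at depth $h$ along paths of light nodes. Put
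$$g=\lceil\ln^2r\rceil+2h+2,\qquad t=r-10g.$$

*Centres.* Mark each light node with probability $\pi=\Delta^{-2h-2}$. A marked node is a *centre* if, for the distance in $\mathcal G^\Delta$, no other marked node is within distance $2h$ and at least $r^2$ nodes are at distance exactly $h$. Its *core* is its ball of radius $h$ in $\mathcal G^\Delta$. Distinct cores are disjoint.

We claim that the probability that $T_1$ is infinite but has no centre at depth $g$ tends to 0. Each node at depth $\lceil\ln^2r\rceil$ has a centre $2h+2$ levels below it with probability at least a constant times $\pi=r^{-O(1)}$. These events are independent, since each depends only on the subtree of that node. On survival, generation sizes grow at least exponentially, so there are far more than $1/\pi$ trials. This proves the claim.

Let $x_r$ be the probability that $T_1$ has no centre at depth $g$. The claim gives $x_r\le\xi+o(1)$.

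*The rule.* Every node within distance $t$ of a core joins the nearest core, ties being broken by the labels of the centres. This defines connected *cells*. The other nodes are *remote*. Span each cell by a breadth-first tree of its core, extended by shortest paths to the core.

Each link between two cells is assigned to one of them by a fair coin. Each cell *selects* one of its assigned links within distance $2g$ of its centre. If it has none, the cell is a *sink*. Finally, call a link *pendant* if it is the only link out of a tree of height less than $t$.

The attack keeps the spanning trees of the cells, the selected links and the pendant links. It removes all others. With choices made by labels, this rule is $r$-local.

*Its cost.* Let $K$ be the remaining graph. Spanning trees and selected links form components with at most one cycle each, and pendant links lie in no 2-core. So every component of $K$ has at most one cycle, and $b(K)=o(N)$. By Lemma 3.2, an arbitrarily small extra cost breaks the network. By (1), it remains to bound $c(K)-c(\mathcal G)$.

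Put back the non-pendant links that have a remote endpoint. Any resulting component that is not a component of $\mathcal G$ contains a cell. It then contains a sink or a cycle. Thus
$$c(K)-c(\mathcal G)\le\#\{\text{sinks}\}+\#\{\text{non-pendant links with a remote endpoint}\}+o(N).$$
We estimate both terms on the limiting tree.

For sinks, take $r^2$ nodes at distance $h$ from the root along light paths. Independently, each has a centre $g$ levels below it with probability at least a constant $c>0$. If the root is a centre, each success gives a different link from its cell to another cell, within distance $2g$. So the root is the centre of a sink with probability at most $(1-c/2)^{r^2}$.

Now consider a non-pendant link with a remote endpoint. Each of its sides has height at least $t$ and no centre at depth less than $t$. So each side contains a descending path of $\ell=t-g-1$ steps such that no subtree hanging from its first $\ell$ nodes has a centre at relative depth $g$. The expected number of such paths is $G_1'(x_r)^\ell$ on each side, and the sides are independent. The probability is therefore at most $G_1'(x_r)^{2\ell}\le\mu^{(2-o(1))r}$. ∎

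#### No local attack does better

**Proposition 3.4.** *If $p_1>0$, then $m_r\ge m_c+\mu^{(2+o(1))r}$.*

*Proof.* An attack that breaks the network leaves $o(N)$ independent cycles, by Proposition 2.2. By Lemma 3.2 we may assume, at an arbitrarily small extra cost, that its clusters are finite. Its cost is then at least $m_c+2\Gamma/z$, where
$$\Gamma=\mathbb E\bigl[\mathbf 1(T\text{ infinite})/|C|\bigr]$$
is the number of clusters per node that lie in infinite trees. We bound $\Gamma$ from below, uniformly over attacks.

Fix $h$, and let $r$ be large. Let $\xi_h$ be the probability that $T_1$ has height at most $h$. Then $\xi_h\uparrow\xi$ as $h\to\infty$.

*Gates.* Flag each link with probability $1/r$, independently of everything else. A link $e$ is a *gate* if it is the middle link of a path of $2r+3$ links such that:

* $e$ is the only flagged link of the path;
* every subtree hanging from an interior node of the path has height at most $h$;
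* the two *outer trees*, rooted at the extremities of the path, have height greater than $h$.

This path is unique. So a link is a gate with probability
$$P_r=\frac1r\Bigl(1-\frac1r\Bigr)^{2r+2}G_1'(\xi_h)^{2r+2}(1-\xi_h)^2 .$$
Every other gate lies in an outer tree of $e$.

The attack's decision on $e$ does not depend on the outer trees. Given that $e$ is a gate and given this decision, they are independent copies of $T_1$ conditioned on height greater than $h$. Each is infinite with probability at least $1-\xi$. Since $p_1>0$, each has height exactly $h+1$ with some probability $c_h>0$.

We show that $\Gamma\ge c(h)P_r$ for a constant $c(h)>0$.

*Case 1: at least half of the gates are removed.* A removed gate with one finite and one infinite side is the top link of a cluster on its finite side. Different gates give different clusters. So $\Gamma\ge\frac z4P_rc_h(1-\xi)$.

*Case 2: at least half of the gates are kept.* Root the tree at a kept gate $e$ and choose one of its endpoints $a$ uniformly. Let $Q$ be the cluster of $a$ once all kept gates are deleted as well. Let $e_1=e,e_2,\dots,e_n$ be the kept gates touching $Q$. Let $O_i$ be the outer tree of $e_i$ on the side away from $Q$. The *body* is the tree without the $O_i$.

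Replacing the $O_i$ by other labelled trees of height greater than $h$ changes neither $Q$ nor the list of the $e_i$. To see this, note first that no link touching $Q$ sees any $O_i$ in its ball of radius $r$. Next, being a gate depends only on the ball of radius $r+h+2$. A flagged link touching $Q$, other than $e_i$, either lies in a short hanging subtree and is never a gate, or is at distance more than $2r$ from $O_i$.

Consequently, given the body, the $O_i$ are independent copies of $T_1$ conditioned on height greater than $h$. Let $n'$ be the number of infinite $O_i$.

Call a kept gate *essential* if both its sides are infinite. The gate $e$ is essential with probability at least $(1-\xi)^2$. A cluster with $j\ge1$ essential gates is cut by them into $j+1$ pieces. Summing, over the $2j$ endpoints of these gates, the inverse of the number of essential gates touching the endpoint's piece gives $j+1$. If $e$ is essential, at least $n'$ essential gates touch the piece of $a$. Mass transport thus gives $\mathbb E[1/n'\mid e\text{ essential}]\ge1/2$, and so
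$$\Pr(n'\le3\mid e\text{ essential})\ge1/3 .$$

Given that $e$ is essential, with probability $1-o(1)$ its outer tree on the side of $a$ has three nodes at depth $r$ with infinite subtrees. The trees $O_2,\dots,O_n$ are rooted deeper than $r$ in that outer tree. If $n'\le3$, at most two of them are infinite, and so the body is infinite. Hence, for large $r$,
$$\Pr(\text{body infinite},\ n'\le3)\ge(1-\xi)^2/4 .$$

Given the body, $n'$ dominates a binomial variable with parameters $n$ and $1-\xi$. So for a constant $n_1$ depending only on $\xi$, we have $\Pr(n>n_1,\ n'\le3)\le(1-\xi)^2/8$. It follows that
$$\Pr(\text{body infinite},\ n\le n_1)\ge(1-\xi)^2/8 .$$

This event depends only on the body. Given it, all the $O_i$ have height $h+1$ with probability at least $c_h^{n_1}$, and then they contain no gate. In that case the cluster of $e$ lies in an infinite tree and contains at most $n_1$ gates. By mass transport,
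$$\Gamma\ge\frac z4\,P_r\,\frac{(1-\xi)^2c_h^{n_1}}{8n_1}.$$

In both cases, $\liminf_r\frac1r\ln(m_r-m_c)\ge2\ln G_1'(\xi_h)$. Letting $h\to\infty$ proves the proposition. ∎

Propositions 3.3 and 3.4 together prove Theorem 3.1.

### 3.2 The cases of Poisson and power-law networks.

**Corollary 3.5.** *With $\xi$ as in Corollaries 2.8 and 2.9, Theorem 3.1 holds with*
$$\mu=z\xi\quad\text{(Poisson)},\qquad\mu=\frac{\mathrm{Li}_{\alpha-2}(\xi)}{\zeta(\alpha-1)\,\xi^2}-1\quad\text{(discrete power law)}.$$

For $\alpha=2.5$ this gives $\mu\approx0.26$. The Poisson network with the same average degree has $\mu\approx0.42$. The two networks have nearly the same optimal threshold, but local attacks approach it faster on the power-law one.

## 4 Conclusion and discussion.

The two theorems give precise forms to the conclusions of [15].

Under optimal link attacks, Poisson and power-law networks have the same kind of transition. In both, the largest component vanishes like $\exp(-(2\sigma/z)/(m_c-m))$, whether or not the degrees have finite variance. The lower bound holds for every set of removed links, so it also applies to every node attack seen from the link point of view. The choice of the breakdown level matters more than one might expect, since its effect decays only like $1/\ln(1/\gamma)$.

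The price of limited knowledge is set by
$$\mu=\frac1z\sum_kk(k-1)p_k\,\xi^{k-2}.$$
Nodes of degree $k$ enter this sum with a weight exponentially small in $k$. What prevents a local attack from being optimal is thus the presence of long thin paths made of low-degree nodes.

These results have limits. Theorem 2.1 is asymptotic in $\gamma$ and gives no error bound at a fixed level such as 5%. Its proof shows that the attack exists, without giving an efficient algorithm. The constant $\sigma$ is given by a recursion rather than in closed form. Theorem 3.1 needs nodes of degree 1. Finally, we do not determine the optimal number of *nodes* to remove, or the order of that transition.
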